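\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\wt}{\widetilde}
\newcommand{\wl}{w_{\rm lo}}
\newcommand{\wh}{w_{\rm hi}}
\allowdisplaybreaks

\begin{document}
\title[Schr\"odinger limit of a quantum lattice Boltzmann scheme]
{The Schr\"odinger limit of a quantum lattice Boltzmann scheme and of the nonlinear Dirac equation in $1+1$ dimensions for all data of finite charge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper treats the limit of infinite speed of light $c$ for the Gross--Neveu and Thirring equations in $1+1$ dimensions and for their quantum lattice Boltzmann scheme. For arbitrary $L^2$ data, the solutions of the scheme are shown to converge strongly to the solution of a cubic Schr\"odinger system. The error is $O(c^{-s/2})$ for $H^s$ data, $0<s\le2$, uniformly in the mesh size from the continuum up to the diffusive scaling. In that scaling the limit system has modified coefficients, and convergence holds although the scheme can fail to be uniformly stable. As a consequence we obtain the nonrelativistic limit of the nonlinear Dirac equation for large data in the critical space $L^2$, with a Lipschitz bound for the flow which is uniform in $c$. In the proof, the null structure and bilinear estimates first give stability on short time intervals. An induction on the frequency then gives a Strichartz bound for the low frequencies on the whole interval. Finally, the conservation of charge is used to compare a rough solution with a regular approximate one.
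\end{abstract}
\maketitle

\section{Introduction}

When the speed of light $c\ge1$ is kept as a parameter, the cubic Dirac equations of Gross--Neveu and Thirring type in $\R^{1+1}$ read
\begin{equation}\label{dirac}
\psi_t+c\sigma_3\psi_x=i\big(mc^2\sigma_1+A(\psi)\big)\psi,\qquad \psi|_{t=0}=\psi_0 .
\end{equation}
Here $\psi=(u,v)^T\in\mathbb C^2$, $m>0$, and
\[
\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\quad
\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
A(\psi)=\begin{pmatrix}\alpha|v|^2&2\beta G\\2\beta G&\alpha|u|^2\end{pmatrix},\quad G=\bar uv+u\bar v ,
\]
with $\alpha,\beta\in\R$. The case $\beta=0$ is the Thirring model and the case $\alpha=0$ is the Gross--Neveu model. The charge $\|\psi\|_{L^2}^2$ is conserved, and $L^2$ is also the scaling critical space. By Candy \cite{candy} for $\beta=0$ and by Zhang and Zhao \cite{ZZ} in general, every $\psi_0\in L^2(\R)$ has a unique strong solution $\psi^c\in C([0,\infty);L^2)$. It depends continuously on $\psi_0$, and it is smooth with compact support in $x$ if $\psi_0\in C_c^\infty$.

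The quantum lattice Boltzmann (QLB) scheme \cite{SB,PRS} with mesh size $h$ and time step $\tau=h/c$ is
\begin{equation}\label{qlb}
\frac{\widehat\psi^k_n-\psi^k_n}{\tau}=i\big(mc^2\sigma_1+A(\psi^k_n)\big)\frac{\widehat\psi^k_n+\psi^k_n}{2},
\qquad \widehat\psi^k_n=(u^{k+1}_{n+1},v^{k+1}_{n-1})^T .
\end{equation}
We write $\psi^{(h,c)}(k\tau)$ for the step function equal to $\psi^k_n$ on $[nh,(n+1)h)$, and $\psi_0^{(h)}$ for its initial value. Li, Zhang and Zhang \cite{LZZ} proved that if $c=1$ and $\psi^{(h)}_0\to\psi_0$ in $L^2$ as $h\to0$, then these step functions converge to the strong solution in $L^2$, uniformly on bounded time intervals. (The coefficient of $G$ in the scheme is printed there as $\beta$; consistency with the equation requires $2\beta$.) See \cite{LZQ} for time splitting, and \cite{MS} for nonlinear quantum walks with regular data.

Succi and Benzi \cite{SB} introduced the scheme for a different limit. They observed that the Schr\"odinger equation arises from the Dirac equation much as fluid equations arise from the Boltzmann equation, and they proposed the scheme as a Schr\"odinger solver. Our purpose is to justify this in the nonlinear case, for all data of finite charge.

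The limit depends on the ratio $\mu$ of the mesh size to the Compton length. Put
\[
\mu=mch,\qquad \theta=2\arctan\frac\mu2,\qquad \nu=\cos^2\frac\theta2,\qquad e_\pm=\tfrac1{\sqrt2}(1,\pm1)^T .
\]
For $0\le\mu<2$ let $\Phi_\mu=a_+e_++a_-e_-$ be the solution of
\begin{equation}\label{nls}
\partial_ta_\pm\pm id\,\partial_x^2a_\pm=i\big(\gamma_0|a_\pm|^2+\gamma_\pm|a_\mp|^2\big)a_\pm,\qquad \Phi_\mu|_{t=0}=\psi_0,
\end{equation}
where
\begin{equation}\label{coef}
d=\frac{1-\mu^2/4}{2m},\qquad \gamma_0=\nu\Big(\frac\alpha2+2\beta\Big),\qquad
\gamma_\pm=\nu\Big(\frac\alpha2(1-e^{\mp i\theta})-2\beta\Big).
\end{equation}
This problem is globally well posed in $L^2$, see Lemma \ref{lem-nls}. With $D=-i\partial_x$, set
\[
\delta_c(\psi_0)=c^{-1}+\big\|\min(1,D^2/c)\,\psi_0\big\|_{L^2}.
\]
Then $\delta_c(\psi_0)\to0$ as $c\to\infty$ for every $\psi_0\in L^2$, and $\delta_c(\psi_0)=O(c^{-s/2})$ if $\psi_0\in H^s$ with $0<s\le2$. Our main result is the following.

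\begin{theorem}\label{thm1}
Let $M,T>0$ and $0<\mu_0<2$. There is a constant $C=C(m,\alpha,\beta,M,T,\mu_0)$ such that, for all $c\ge1$, all $h$ with $0<mch\le\mu_0$, and all data $\psi_0,\psi_0^{(h)}$ of $L^2$ norm at most $M$,
\begin{equation}\label{main}
\max_{0\le k\tau\le T}\big\|e^{-ik\theta\sigma_1}\psi^{(h,c)}(k\tau)-\Phi_\mu(k\tau)\big\|_{L^2}
\le C\big(\|\psi_0^{(h)}-\psi_0\|_{L^2}+\delta_c(\psi_0)\big).
\end{equation}
\end{theorem}

There is no smallness or sign condition, and neither the data nor the scheme is filtered. The rate $c^{-s/2}$ is optimal already for $\alpha=\beta=0$. Since $h$ may be arbitrarily small, we also obtain the limit for the equation itself.

\begin{theorem}\label{thm2}
Let $M,T>0$. There are constants $c_0$ and $C$ such that, for $c\ge c_0$, the strong solutions $\psi^c,\varphi^c$ of \eqref{dirac} with data $\psi_0,\varphi_0$ of $L^2$ norm at most $M$ satisfy
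\begin{align}
\sup_{0\le t\le T}\big\|e^{-imc^2t\sigma_1}\psi^c(t)-\Phi_0(t)\big\|_{L^2}&\le C\delta_c(\psi_0),\label{nr}\\
\sup_{0\le t\le T}\|\psi^c(t)-\varphi^c(t)\|_{L^2}&\le C\|\psi_0-\varphi_0\|_{L^2}.\label{lip}
\end{align}
\end{theorem}

It follows that the scheme is asymptotic preserving, and that the theorem of \cite{LZZ} holds uniformly in $c$ up to an explicit phase.

\begin{corollary}\label{cor}
Let $(h,c)$ run through a sequence with $c\ge1$, along which $\psi_0^{(h)}\to\psi_0$ in $L^2$. The following limits hold in $L^2$, uniformly for $0\le k\tau\le T$.

{\rm(a)} If $c\to\infty$ and $mch\to\mu_*\in[0,2)$, then $e^{-ik\theta\sigma_1}\psi^{(h,c)}(k\tau)-\Phi_{\mu_*}(k\tau)\to0$.

{\rm(b)} If $ch\to0$, then $\psi^{(h,c)}(k\tau)-e^{ik(\theta-\mu)\sigma_1}\psi^c(k\tau)\to0$. For $\psi_0\ne0$, the phase factor can be omitted if and only if $c^2h\to0$.
\end{corollary}

The case $\mu_*>0$ is the diffusive scaling $\tau\sim h^2$ of lattice Boltzmann methods. If moreover $\alpha\ne0$, the coefficients $\gamma_\pm$ are not real. The scheme then transfers charge between $a_+$ and $a_-$, an effect which is absent from the limit of \eqref{dirac}.

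The nonrelativistic limit of nonlinear Dirac equations was proved for subcritical data by Najman \cite{naj} and by Machihara, Nakanishi and Ozawa \cite{MNO}. Rates for smooth solutions are given in \cite{CW}; see \cite{LW} for rates in the Klein--Gordon case. Candy and Herr \cite{CH} reached the critical spaces in dimensions two and three, globally in time for small data, and large solutions for large $c$ are constructed in \cite{CHN}. We know of no earlier result in the critical space in one dimension. For lattice Schr\"odinger equations, the inflection points of the dispersion relation are a known obstacle at low regularity \cite{IZ,HY}. Ignat and Zuazua \cite{IZ} avoid them by modifying the scheme. Killip, Ouyang, Visan and Wu \cite{KOVW} treat $L^2$ data for the Ablowitz--Ladik system after band-limiting the data; see also \cite{O}.

There are two difficulties. First, the substitution
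\begin{equation}\label{scale}
\psi(x,t)=c\,\psi_*(cx,c^2t)
\end{equation}
reduces \eqref{dirac} to the case $c=1$, with charge $Q\sim c^{-1}$ and time $t\sim Q^{-2}$. Estimates along characteristics, on which \cite{candy,ZZ,LZZ} are based, lead to a Lipschitz constant $e^{CQt}$, whereas \eqref{lip} amounts to the bound $Ce^{CQ^2t}$. The gain has to come from dispersion, and no derivative may be lost. Second, the scheme has inflection points. It is uniformly stable if $c^{3/2}h\le1$ (Corollary \ref{cor-stab}), but in the diffusive scaling its solution maps need not be uniformly equicontinuous (Proposition \ref{prop-unst}). So Theorem \ref{thm1} does not follow from consistency and uniform stability.

We therefore prove stability only on time intervals of length $c^{-3/5}$. On each of them the high frequencies cross the low ones transversally, and the effect is so small that it can be summed over all the intervals. Together with the conservation of charge, this gives a \emph{sublinear} inequality $Z_\lambda\le CZ_{32\lambda}^{2/3}$ between Strichartz norms at nested frequency cutoffs. Its iteration yields a uniform bound, which suffices for a weak--strong stability estimate.

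Several tools are borrowed. The norm along characteristics is a discrete form of those in \cite{candy}, and our quantity $B$ corresponds to the dissipation of the Bony functional in \cite{ZZ,LZZ}. The transversal estimate is of the type in \cite{bour}, the use of variation norms comes from \cite{KT,HHK}, and the decay of order $k^{-1/3}$ for a fixed quantum walk is in \cite{MSSSS}. Summation over short intervals and induction on the frequency were used for other equations in \cite{KTz} and \cite{dod}.

The paper is arranged in the following way. Section 2 contains the estimates along characteristics. Section 3 gives the bilinear estimates and the stability on intermediate time intervals. In Section 4 we pass to the whole time interval. In Section 5 we construct the approximate solution and prove the results stated above.

\section{Short time estimates on the solutions to the QLB scheme}

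\subsection{The scheme in lattice variables}
Fix $m,\alpha,\beta,M,T,\mu_0$ and a number $K\ge M+1$, which is chosen in Section 5. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on these quantities. We put $\e=1/c$ and assume that $\e$ is sufficiently small. This is no restriction in Theorem \ref{thm1}, since the left side of \eqref{main} is at most $2M$ and $\delta_c\ge\e$. Note that
\[
0<\theta<\frac\pi2,\qquad\cos\theta\sim1,\qquad h\sim\theta\e,\qquad \tau=\e h\sim\theta\e^2 .
\]
The norm and inner product of $\ell^2(\Z)$ are written $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$. Time intervals are intervals of integers, $\ell^2(J)$ means $\ell^2(J\times\Z)$, and $\ell^r\ell^\infty$ means $\ell^r_k\ell^\infty_n$.

Let $w^k_n=\sqrt h\,\psi^k_n$, so that $\|w^k\|=\|\psi^{(h,c)}(k\tau)\|_{L^2}$. With $z=(\widehat w+w)/2$, the scheme becomes $\widehat w-w=i(\mu\sigma_1+\e A(w))z$. The matrix $\mu\sigma_1+\e A(w)$ is Hermitian. Hence $\widehat w$ is uniquely determined and $|\widehat w|=|w|$. Put
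\[
R=\big(1-\tfrac{i\mu}2\sigma_1\big)^{-1}=\cos\tfrac\theta2\;e^{i\theta\sigma_1/2},\qquad y=A(w)z .
\]
Then $z=Rw+\frac{i\e}2Ry$ and $\widehat w=e^{i\theta\sigma_1}(w+F(w))$, where
\begin{equation}\label{F}
F(w)=i\e R^*y,\qquad |w+F(w)|=|w| .
\end{equation}
We split $F=F_3+F_5$, with
\[
F_3(w)=i\e R^*A(w)Rw,\qquad F_5(w)=-\tfrac{\e^2}2R^*A(w)Ry .
\]
Let $S$ be the unitary operator on $\ell^2(\Z;\mathbb C^2)$ which applies $e^{i\theta\sigma_1}$ and then shifts the first component to the right and the second to the left. Then \eqref{qlb} is the case $\rho=0$ of
\begin{equation}\label{inh}
w^{k+1}=S\big(w^k+F(w^k)+\rho^k\big).
\end{equation}

Let $n_0=\lceil1/\theta\rceil$. The intervals $I_j=[jn_0,(j+1)n_0)$ are called \emph{blocks}. Let $N$ be the least multiple of $n_0$ greater than $T/\tau$. Then $N\sim\theta^{-1}\e^{-2}$, and $[0,N)$ consists of $O(\e^{-2})$ blocks.

\begin{definition}
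A solution of \eqref{inh} for $0\le k<N$ is admissible if $\|w^0\|+\sum_k\|\rho^k\|\le K$. It is exact if, in addition, $\rho=0$.
\end{definition}

By \eqref{F}, an admissible solution satisfies $|w^k_n|\le\|w^k\|\le K$. The scheme has the null structure of \eqref{dirac} only up to terms of order $\theta$. To record this, define for $w=(u,v)^T$
\[
p(w)=|u|+\theta|v|,\qquad q(w)=|v|+\theta|u|,\qquad B(w,w')=p(w)q(w')+q(w)p(w').
\]
The function $B$ is symmetric and subadditive in each argument, and $B(w,w')\lesssim|w||w'|$.

\begin{lemma}\label{lem-F}
Let $w,w'\in\mathbb C^2$ with $|w|,|w'|\le K$, and let $b=B(w-w',w)+B(w-w',w')$. Then
\begin{gather*}
p\big(F(w)-F(w')\big)\lesssim\e b\,\big(q(w)+q(w')\big),\qquad
q\big(F(w)-F(w')\big)\lesssim\e b\,\big(p(w)+p(w')\big),\\
|F_5(w)-F_5(w')|\lesssim\e^2b\,(|w|+|w'|).
\end{gather*}
In particular, $|F(w)-F(w')|\lesssim\e b(|w|+|w'|)\lesssim\e(|w|+|w'|)^2|w-w'|$.
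\end{lemma}
{\it Proof.} Let $W=w-w'$, $p_0=p(w)+p(w')$ and $q_0=q(w)+q(w')$, so that $b=p(W)q_0+q(W)p_0$. We may assume $p_0,q_0>0$. We use the norm $|x|_*=|x_1|/q_0+|x_2|/p_0$ on $\mathbb C^2$. Since $\theta p_0\lesssim q_0$ and $\theta q_0\lesssim p_0$, we have $p(x)\lesssim q_0|x|_*$ and $q(x)\lesssim p_0|x|_*$. Thus $R$ and $R^*$ are bounded in this norm. For $A=A(w)$ and $A'=A(w')$ we have, entry by entry,
\[
|A|+|A'|\lesssim\begin{pmatrix}q_0^2&p_0q_0\\p_0q_0&p_0^2\end{pmatrix},\qquad
|A-A'|\lesssim b\begin{pmatrix}q_0/p_0&1\\1&p_0/q_0\end{pmatrix}.
\]
Hence $A$ and $A'$ are bounded in this norm too, $|ARw|_*\lesssim p_0q_0$, and $|A'RW|_*\lesssim b$. Moreover, $|(A-A')x|_*\lesssim b$ whenever $|x_1|\lesssim p_0$ and $|x_2|\lesssim q_0$.

From $y=ARw+\frac{i\e}2ARy$ we get $|y|_*\lesssim p_0q_0$. So both $x=Ry$ and $x=z$ satisfy the last condition. The identity
\[
y-y'=(A-A')z+A'RW+\tfrac{i\e}2A'R(y-y')
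\]
now gives $|y-y'|_*\lesssim b$, which proves the first two bounds. The third follows from $|(A-A')Ry+A'R(y-y')|_*\lesssim b$. $\Box$

\subsection{Estimates along the characteristics}
For an interval $I$ contained in a block and a sequence $W=(U,V)^T$, define
\[
\|W\|_{X(I)}=\Big\|\max_{k\in I}|U^k_{n+k}|\Big\|_{\ell^2_n}+\Big\|\max_{k\in I}|V^k_{n-k}|\Big\|_{\ell^2_n}.
\]
This norm dominates $\max_{k\in I}\|W^k\|$. Two characteristics of opposite directions meet at most once, and $\theta^2n_0\lesssim1$. Therefore
\begin{gather}
\sup_n\sum_{k\in I}\big(q(W^k_{n+k})^2+p(W^k_{n-k})^2\big)\lesssim\|W\|_{X(I)}^2,\label{flux}\\
\|B(W,W')\|_{\ell^2(I)}\lesssim\|W\|_{X(I)}\|W'\|_{X(I)} .\label{BX}
\end{gather}
We denote by $\wt W$ the sequence given by $\wt W^k=S^{k-jn_0}W^{jn_0}$ for $k\in I_j$.

\begin{lemma}\label{lem-block}
Let $I$ be a block with first point $k_0$. Then $\|S^kf\|_{X(I)}\lesssim\|f\|$. If $w,w'$ are admissible with forcing terms $\rho,\rho'$, and if $W=w-w'$ and $\eta=\sum_{k\in I}\|\rho^k-\rho'^k\|$, then
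\[
\|W\|_{X(I)}\lesssim\|W^{k_0}\|+\eta,\qquad \|W-\wt W\|_{X(I)}\lesssim\e\|W^{k_0}\|+\eta .
\]
\end{lemma}
{\it Proof.} If $W^{k+1}=S(W^k+\Xi^k)$, then $|U^{k+1}_{n+1}|\le|U^k_n|+\theta|V^k_n|+p(\Xi^k_n)$, and similarly for $V$. Sum along the characteristics and apply Gronwall's inequality, using $\theta n_0\lesssim1$. For $l\in I$ this gives
\begin{equation}\label{linX}
\|W\|_{X([k_0,l])}\lesssim\|W^{k_0}\|+\Big\|\sum_{k_0\le k<l}\big(p(\Xi^k_{n+k})+q(\Xi^k_{n-k})\big)\Big\|_{\ell^2_n}.
\end{equation}
The first claim is the case $\Xi=0$. Now let $\Xi=F(w)-F(w')+\rho-\rho'$. By Lemma \ref{lem-F}, the Cauchy--Schwarz inequality in $k$, \eqref{flux} and \eqref{BX}, the last term of \eqref{linX} is
\[
\lesssim\eta+\e\big(\|w\|_X+\|w'\|_X\big)^2\|W\|_X,\qquad X=X([k_0,l-1]).
\]
Taking $w'=0$, we get $\|w\|_{X(I)}\lesssim1$ by induction on $l$. The same holds for $w'$, and the bound for $W$ follows by absorption. For the last bound, apply \eqref{linX} to $W-\wt W$. $\Box$

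\section{$L^2$-stability estimates on intermediate time intervals}

\subsection{The linear scheme}
We use the Fourier transform $\sum_nf_ne^{-in\xi}$ and call its support the \emph{spectrum} of $f$. The operator with symbol $a(\xi)$ is written $a(D)$, and $|\xi|_\pi={\rm dist}(\xi,\pi\Z)$. The symbol $S(\xi)=e^{-i\xi\sigma_3}e^{i\theta\sigma_1}$ has the eigenvalues $e^{\pm i\omega(\xi)}$, where $\cos\omega=\cos\theta\cos\xi$ and $0<\omega<\pi$. We have $\sin\omega\sim\theta+|\xi|_\pi$ and
\begin{equation}\label{omega}
\begin{gathered}
\omega'=\frac{\cos\theta\sin\xi}{\sin\omega},\qquad 1-\omega'^2=\frac{\sin^2\theta}{\sin^2\omega},\qquad
\omega''=\frac{\cos\theta\sin^2\theta\cos\xi}{\sin^3\omega},\\
\omega'''=-\frac{\cos\theta\sin^2\theta\sin\xi\,(1+2\cos^2\omega)}{\sin^5\omega}.
\end{gathered}
\end{equation}
The group velocities of the two branches are $\kappa_\pm=\mp\omega'$. The speed $|\omega'|$ is an increasing function of $|\xi|_\pi$. The spectral projections are
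\begin{equation}\label{proj}
\Pi_\pm(\xi)=\frac12\begin{pmatrix}1+\kappa_\pm&\pm e^{-i\xi}\sin\theta/\sin\omega\\ \pm e^{i\xi}\sin\theta/\sin\omega&1-\kappa_\pm\end{pmatrix}.
\end{equation}
A row vector symbol $a(\xi)$ will be called \emph{small} if $|a(\xi)|\lesssim\theta/(\theta+|\xi|_\pi)$.

\begin{lemma}\label{lem-str}
Let $a$ be small. Then
\begin{align}
\|a(D)S^kf\|_{\ell^4\ell^\infty}&\lesssim\theta^{1/4}\|f\|&&\text{if $f$ has spectrum in }|\xi|_\pi\le1.5,\label{str4}\\
\|a(D)S^kf\|_{\ell^6\ell^\infty}&\lesssim\theta^{2/3}\|f\|&&\text{if $f$ has spectrum in }|\xi|_\pi\ge1.5.\label{str6}
\end{align}
\end{lemma}
{\it Proof.} We have $a(D)S^kf=\sum_\pm e^{\pm ik\omega(D)}(a\Pi_\pm)(D)f$. For $r=2^j\theta$, $j\ge0$, let
\[
\Omega_r=\{r\le\theta+|\xi|_\pi<2r,\ |\xi|_\pi\le1.5\}.
\]
On this set $|\omega''|\gtrsim\theta^2r^{-3}$. By van der Corput's lemma,
\[
\Big|\int_{\Omega_r}e^{i(n\xi\pm k\omega)}d\xi\Big|\lesssim\min\big(r,\ r^{3/2}\theta^{-1}|k|^{-1/2}\big)\lesssim r^{3/2}\theta^{-1}(1+|k|)^{-1/2}.
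\]
By the $TT^*$ argument and the discrete Hardy--Littlewood--Sobolev inequality, $e^{\pm ik\omega(D)}1_{\Omega_r}(D)$ maps $\ell^2$ to $\ell^4\ell^\infty$ with norm $O(r^{3/4}\theta^{-1/2})$. Multiplying by $\theta/r$ and summing over $r$ gives \eqref{str4}.

On $|\xi|_\pi\ge1.5$ we have $|\omega'''|\gtrsim\theta^2$. The kernel is then $O(\theta^{-2/3}(1+|k|)^{-1/3})$, and the norm into $\ell^6\ell^\infty$ is $O(\theta^{-1/3})$. Since $|a|\lesssim\theta$ there, \eqref{str6} follows. $\Box$

\begin{lemma}\label{lem-tr}
Let $s,s'$ be signs, and let $\Omega,\Omega'$ be unions of at most four arcs such that $|\kappa_s(\xi)-\kappa_{s'}(\xi')|\ge\gamma>0$ on $\Omega\times\Omega'$. If the scalar sequences $f,f'$ have spectra in $\Omega,\Omega'$, then
\[
\big\|e^{isk\omega(D)}f\cdot e^{is'k\omega(D)}f'\big\|_{\ell^2(\Z^2)}\lesssim\gamma^{-1/2}\|f\|\|f'\| .
\]
\end{lemma}
{\it Proof.} The map $(\xi,\xi')\mapsto(\xi+\xi',s\omega(\xi)+s'\omega(\xi'))$ from $\Omega\times\Omega'$ to $(\R/2\pi\Z)^2$ has Jacobian at least $\gamma$ in modulus. For fixed $\xi+\xi'$, the variable $\xi$ ranges over boundedly many arcs. On each of them the second coordinate is strictly monotone with values in $[-2\pi,2\pi]$. So the map has bounded multiplicity. The claim follows from this change of variables and Parseval's identity. $\Box$

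\subsection{Bilinear estimates}
For a finite sequence $f=(f_j)$ of elements of $\ell^2$, let
\[
\|f\|_{\mathcal V^r}=\max_j\|f_j\|+\sup_{j_0<j_1<\cdots}\Big(\sum_i\|f_{j_{i+1}}-f_{j_i}\|^r\Big)^{1/r}.
\]

\begin{definition}
Let $J$ be a union of $L$ consecutive blocks. For a sequence $W$ on $J$ put $f_j=S^{-jn_0}W^{jn_0}$, so that $\wt W^k=S^kf_j$ on $I_j$. Define
\[
\|W\|_{Y(J)}=\|(f_j)_{I_j\subset J}\|_{\mathcal V^2}+\Big(\sum_{I_j\subset J}\|W-\wt W\|_{X(I_j)}^2\Big)^{1/2},\qquad
\Lambda=L^{1/4}+(\theta L)^{1/3}.
\]
\end{definition}

By Lemma \ref{lem-block}, $\|W\|_{X(I_j)}\lesssim\|W\|_{Y(J)}$ for $I_j\subset J$. Convolution in $n$ with a scalar $\ell^1$ kernel is bounded on $X(I)$ and on $Y(J)$. The next lemma is the transference principle of \cite{KT,HHK} in the form that we need.

\begin{lemma}\label{lem-V}
The estimates \eqref{str4} and \eqref{str6} remain true on $J$ if $S^kf$ is replaced by $\wt W$ and $\|f\|$ by $\|(f_j)\|_{\mathcal V^3}$. A bilinear $\ell^2$ estimate for $S^kf$ and $S^kf'$ remains true for $\wt W$ and $\wt W'$ if $\|f\|\|f'\|$ is replaced by $\log^2(2+L)\|(f_j)\|_{\mathcal V^2}\|(f_j')\|_{\mathcal V^2}$. In both cases the spectral assumptions are made on all $f_j$ and $f'_j$.
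\end{lemma}
{\it Proof.} Let $\|(f_j)\|_{\mathcal V^r}\le1$. For $l\ge0$ define a step sequence $g^{(l)}$ as follows. It starts with the first member of $(f_j)$, and it is reset to $f_j$ whenever $f_j$ differs from its current value by more than $2^{-l}$. It has at most $2^{rl}$ jumps. Thus $(f_j)=g^{(0)}+\sum_{l\ge1}(g^{(l)}-g^{(l-1)})$, where the $l$-th term has size $O(2^{-l})$ and has $O(\min(2^{rl},L))$ steps.

Apply the given estimate on each step, or on each pair of steps. For $r=3$, the first claim follows from $\sum_l2^{-l}2^{3l/4}<\infty$. For $r=2$, the second follows from $\sum_l2^{-l}\min(2^l,L^{1/2})\lesssim\log(2+L)$. $\Box$

\begin{proposition}\label{prop-bil}
Let $\|W\|_{Y(J)}\le1$ and $\|W'\|_{Y(J)}\le1$.

{\rm(i)} $\|B(W,W')\|_{\ell^2(J)}\lesssim\Lambda$.

{\rm(ii)} If $W$ or $W'$ has spectrum in $|\xi|_\pi\le1.4$, then $\|B(W,W')\|_{\ell^2(J)}\lesssim L^{1/4}$.

{\rm(iii)} Let $0<\lambda\le\frac1{100}$. If $W$ has spectrum in $|\xi|_\pi\le2\lambda\theta$ and $W'$ has spectrum in $|\xi|_\pi\ge4\lambda\theta$, then $\big\||W||W'|\big\|_{\ell^2(J)}\lesssim\lambda^{-1/2}\log^2(2+L)$.
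\end{proposition}
{\it Proof.} The terms containing $W-\wt W$ or $W'-\wt W'$ contribute $O(1)$. In (i) and (ii) this follows by summing the square of \eqref{BX} over the blocks. In (iii) we use instead $\theta n_0\lesssim1$ and Bernstein's inequality $\|f\|_\infty\lesssim\theta^{1/2}\|f\|$ for the first factor. It remains to consider $\wt W$ and $\wt W'$.

In (iii) the speeds differ by at least $\omega'(4\lambda\theta)-\omega'(2\lambda\theta)\gtrsim\lambda$. So Lemmas \ref{lem-tr} and \ref{lem-V} give the claim.

For (i) and (ii) it suffices by symmetry to bound $p(\wt W)q(\wt W')$. Write $\wt W=\wt W_0+\wt W_\to+\wt W_\gets$. Here $\wt W_0$ is the part with $|\xi|_\pi<\theta/2$. The parts $\wt W_\to$ and $\wt W_\gets$ are the projections of the rest on the branches with positive and negative velocity. These projections commute with $S$ and do not increase the $\mathcal V^2$ norm. We have
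\[
p(\wt W)q(\wt W')\lesssim\big(p(\wt W_0)+p(\wt W_\gets)\big)|\wt W'|+|\wt W_\to|\big(q(\wt W'_0)+q(\wt W'_\to)\big)+|\wt W_\to||\wt W'_\gets| .
\]
In the last term the velocities differ by at least $2\omega'(\theta/2)\gtrsim1$. Its norm is therefore $O(\log^2(2+L))=O(L^{1/4})$.

By \eqref{omega} and \eqref{proj}, the second row of $\Pi_\pm$ has length at most $\sin\theta/\sin\omega$ where $\kappa_\pm>0$. The same holds for the first row where $\kappa_\pm<0$. Hence each of the four terms in parentheses is a sum of expressions $|a(D)\wt W|$ or $|a(D)\wt W'|$ with small $a$. Split these at $|\xi|_\pi=1.5$. Since $|J|\sim L/\theta$, Lemmas \ref{lem-str} and \ref{lem-V} and H\"older's inequality bound the two parts in $\ell^2\ell^\infty$ by
\[
\theta^{1/4}|J|^{1/4}\sim L^{1/4}\qquad\text{and}\qquad\theta^{2/3}|J|^{1/3}\sim(\theta L)^{1/3}.
\]
The other factor is bounded in $\ell^\infty\ell^2$. This proves (i).

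In (ii), a part with $|\xi|_\pi\ge1.5$ is always multiplied by a factor with $|\xi|_\pi\le1.4$. The speeds then differ by at least $\omega'(1.5)-\omega'(1.4)\gtrsim\theta^2$, while $|a|\lesssim\theta$. By Lemmas \ref{lem-tr} and \ref{lem-V}, such a product is $O(\log^2(2+L))$ in $\ell^2(J)$. $\Box$

\subsection{Estimates on the difference of solutions}

\begin{proposition}\label{prop-stab}
There is $\delta_0>0$ with the following property. Let $J\subset[0,N)$ be a union of $L$ consecutive blocks with first point $k_0$, and suppose that $\e\Lambda^2\le\delta_0$. Then any two admissible solutions satisfy
\[
\|w-w'\|_{Y(J)}\lesssim\|w^{k_0}-w'^{k_0}\|+\sum_{k\in J}\|\rho^k-\rho'^k\| .
\]
In particular, $\|w\|_{Y(J)}\lesssim1$.
\end{proposition}
{\it Proof.} Let $W=w-w'$ and $b=B(W,w)+B(W,w')$, and let $\eta$ be the last sum above. Let $J'\subset J$ be an interval, and let $g^k=S^kg^0$ with $\|g^0\|=1$. By Lemma \ref{lem-F} and Proposition \ref{prop-bil}(i),
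\begin{align*}
\sum_{k\in J'}|\langle F(w^k)-F(w'^k),g^k\rangle|&\lesssim\e\|b\|_{\ell^2(J')}\|B(w,g)+B(w',g)\|_{\ell^2(J)}\\
&\lesssim\e\Lambda\|b\|_{\ell^2(J')}(\|w\|_Y+\|w'\|_Y).
\end{align*}
By duality, this bounds the nonlinear part of the increment of $S^{-k}W^k$ over $J'$. Take the square sum over disjoint intervals $J'$, and apply Proposition \ref{prop-bil}(i) to $b$. This controls the first part of $\|W\|_Y$. By Lemma \ref{lem-block}, the second part is $O(\e L^{1/2}\|W\|_Y+\eta)$. Altogether,
\begin{equation}\label{boot}
\|W\|_Y\lesssim\|W^{k_0}\|+\eta+\e\Lambda^2\big(1+\|w\|_Y+\|w'\|_Y\big)^2\|W\|_Y .
\end{equation}

Let $y_l$ be the $Y$ norm of $w$ on the first $l$ blocks of $J$, and $y_0=0$. With $w'=0$, \eqref{boot} gives $y_l\le C_1+C_1\delta_0(1+y_l)^3$. Also $y_{l+1}\le y_l+C_2$, by $\|w^k\|\le K$ and Lemma \ref{lem-block}. If $\delta_0(1+2C_1+C_2)^3\le1$, then $y_l\le2C_1$ by induction. The same holds for $w'$. After decreasing $\delta_0$, we can absorb the last term of \eqref{boot}. $\Box$

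\begin{corollary}\label{cor-stab}
If $c^{3/2}h\le1$, then any two admissible solutions satisfy
\[
\max_{k<N}\|w^k-w'^k\|\lesssim\|w^0-w'^0\|+\sum_{k<N}\|\rho^k-\rho'^k\| .
\]
\end{corollary}
{\it Proof.} Here $\theta\lesssim\e^{1/2}$. So $L\le\delta\e^{-2}$ implies $\e\Lambda^2\lesssim\delta^{1/2}+\delta^{2/3}$. Thus $[0,N)$ is the union of $O(1)$ intervals to which Proposition \ref{prop-stab} applies. $\Box$

Some restriction on the mesh is necessary in this corollary. The next result, which is not used later, shows this by a phase decoherence argument as in \cite{CCT}.

\begin{proposition}\label{prop-unst}
Let $\alpha\neq0$ and fix $\mu=mch\in(0,2)$. There is $\delta_*>0$ such that, for every $\delta>0$ and all sufficiently large $c$, the scheme has two solutions of $L^2$ norm at most one whose distance is at most $\delta$ at $t=0$ and at least $\delta_*$ at some time $t\le c^{-1/7}$.
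\end{proposition}
{\it Proof.} Let $e=(-i\sin\frac\theta2,\cos\frac\theta2)^T$ and $\gamma=\frac\alpha4\sin^2\theta$. One checks that
\[
S(\tfrac\pi2)e=ie,\qquad F_3(ze)=i\e\gamma|z|^2ze\quad(z\in\mathbb C),\qquad \omega(\tfrac\pi2+\xi)=\tfrac\pi2+\xi\cos\theta+O(\xi^3).
\]
Fix a real $f\in C_c^\infty(\R)$ with $\|f\|_{L^2}=\frac12$, a number $s_1\ge1$, and $a\in\{1,(1+1/s_1)^{1/2}\}$. Constants in this proof may depend on $f$, $s_1$ and $\mu$. With $\Delta=\e^{-5/6}$, put
\[
Z(s,x)=af(x)e^{i\gamma sa^2f(x)^2},\qquad z^k_n=\frac{i^{n+k}}{\sqrt\Delta}Z\Big(\frac{\e k}\Delta,\frac{n+k\cos\theta}\Delta\Big),\qquad\phi^k=\Pi_+(D)(z^ke)
\]
for $0\le k\le k_1=\lfloor s_1\Delta/\e\rfloor$. By Poisson summation, the Fourier transforms of $z^k$ and $|z^k|^2z^k$ are concentrated at scale $\Delta^{-1}$ near $\pi/2$, with rapidly decreasing tails. Hence, in $\ell^2$,
\[
\phi^k=z^ke+O(\Delta^{-1}),\qquad e^{-i\omega(D)}z^{k+1}=z^k+i\e\gamma|z^k|^2z^k+O(\Delta^{-3}),
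\]
and $F(\phi^k)=\Pi_+(D)F_3(z^ke)+O(\e\Delta^{-2})$. So $\phi$ solves \eqref{inh} with $\sum_{k<k_1}\|\rho^k\|=O(k_1\Delta^{-3})=O(\e^{2/3})$.

Let $w$ be the exact solution with $w^0=\phi^0$. As long as $\|w^k-\phi^k\|\le\Delta^{-1/2}$, we have $\|F(w^k)-F(\phi^k)\|\lesssim\e\Delta^{-1}\|w^k-\phi^k\|$. Since $\e^{2/3}\ll\Delta^{-1/2}$, Gronwall's inequality gives $\|w^k-\phi^k\|=O(\e^{2/3})$ for all $k\le k_1$.

Now compare the two values of $a$ and let $\e\to0$. The initial distance has a limit at most $1/s_1$. The distance at step $k_1$ has a limit at least $\|f(e^{i\gamma f^2}-1)\|_{L^2}$, which is positive and independent of $s_1$. Finally, $k_1\tau=O(\e^{1/6})$. $\Box$

\section{Estimates on the whole time interval}

\subsection{Interaction of high and low frequencies}
Fix a smooth even function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For $0<\lambda\le\frac13$, let $P_\lambda$ have the symbol $\chi(|\xi|_\pi/(\lambda\theta))$. Let $P^\sharp$ have a fixed smooth symbol, equal to $0$ for $|\xi|_\pi\le1.3$ and to $1$ for $|\xi|_\pi\ge1.4$. The kernels of these operators are uniformly bounded in $\ell^1$.

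Put $\lambda_*=\e^{1/20}$. Divide $[0,N)$ into $O(\e^{-3/5})$ intervals $J$, each consisting of $L\le\e^{-7/5}$ blocks. Then $\e\Lambda^2\lesssim\e^{1/15}$, so Proposition \ref{prop-stab} applies on each $J$.

\begin{lemma}\label{lem-E}
Let $\lambda_*\le\lambda\le\frac1{100}$, let $w$ be exact, and put $E=F_3(w)-F_3(P_{32\lambda}w)$. If the sequences $\phi$ and $g$ have spectra in $|\xi|_\pi\le2\lambda\theta$, then on each interval $J$ of the division
\[
\sum_{k\in J}|\langle E^k,g^k\rangle|\lesssim\e^{\frac35+\frac1{50}}\|w-\phi\|_{Y(J)}^2\|g\|_{Y(J)} .
\]
\end{lemma}
{\it Proof.} Write $w=w_0+w_1+w_2+w_3$, where
\[
w_0=P_{4\lambda}w,\quad w_1=(P_{32\lambda}-P_{4\lambda})w,\quad w_2=(1-P_{32\lambda}-P^\sharp)w,\quad w_3=P^\sharp w .
\]
On their spectra, $|\xi|_\pi$ lies respectively in
\[
[0,8\lambda\theta],\qquad[4\lambda\theta,64\lambda\theta],\qquad[32\lambda\theta,1.4],\qquad[1.3,\pi/2].
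\]
Note that $64\lambda\theta<1.3$. All four parts are $O(1)$ in $Y(J)$. For $i\ge1$ the multiplier defining $w_i$ annihilates $\phi$, so that $\|w_i\|_Y\lesssim\|w-\phi\|_Y$.

By the form of $A$, the expression $\langle F_3(w),g\rangle=i\e\langle A(w)Rw,Rg\rangle$ is a finite sum of terms $\e\sum_nl_1(w)l_2(w)l_3(w)l_0(g)$. The $l_i$ are linear or conjugate linear forms on $\mathbb C^2$. They satisfy $|l_1|,|l_2|\lesssim p$ and $|l_3|,|l_0|\lesssim q$, or the same with $p$ and $q$ interchanged. Thus $\langle E^k,g^k\rangle$ is a finite sum of terms
\begin{equation}\label{term}
\e\sum_nl_1(w^k_{i_1})\,l_2(w^k_{i_2})\,l_3(w^k_{i_3})\,l_0(g^k),\qquad\max(i_1,i_2,i_3)\ge2 .
\end{equation}
Such a term vanishes unless a signed sum of four frequencies, one from each spectrum, lies in $2\pi\Z$. This excludes two cases.

First, two of the indices cannot be $0$, because $32>8+8+2$. Second, the indices cannot all be $3$. Indeed, a signed sum of three frequencies of $w_3$ is within $0.84$ of $\frac\pi2+\pi\Z$, so its distance from $\pi\Z$ exceeds $0.7>2\lambda\theta$.

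We may assume $i_1\ge i_2$. Then $i_1\ge1$, and $i_2,i_3$ are not both $3$. The sum over $k\in J$ of the modulus of \eqref{term} is at most
\[
C\e\,\big\||g||w_{i_1}|\big\|_{\ell^2(J)}\|B(w_{i_2},w_{i_3})\|_{\ell^2(J)} .
\]
Apply parts (iii) and (ii) of Proposition \ref{prop-bil}, and recall that at least two indices are positive. The claim follows from $\e\lambda^{-1/2}L^{1/4}\log^2(2+L)\lesssim\e^{5/8}\log^2(1/\e)\lesssim\e^{\frac35+\frac1{50}}$. $\Box$

\subsection{A Strichartz bound for the low frequencies}

\begin{proposition}\label{prop-Z}
Every exact solution satisfies $\ \e\sum_{k<N}\|P_{32\lambda_*}w^k\|_\infty^2\lesssim1$.
\end{proposition}
{\it Proof.} For $0<\lambda\le\frac13$ put
\[
Z_\lambda=1+\Big(\e\sum_{k<N}\|P_\lambda w^k\|_\infty^2\Big)^{1/2}.
\]
By Bernstein's inequality, $Z_\lambda\lesssim(\e N\theta)^{1/2}\lesssim\e^{-1/2}$. We claim that, for some constant $C_3\ge1$,
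\begin{equation}\label{sub}
Z_\lambda\le C_3Z_{32\lambda}^{2/3}\qquad\text{for }\lambda_*\le\lambda\le\tfrac1{100}.
\end{equation}

Let $E$ be as in Lemma \ref{lem-E}. By \eqref{inh}, the sequence $f_j=S^{-jn_0}P_\lambda w^{jn_0}$ equals $f_j'+f_j''$, where
\[
f'_j=P_\lambda w^0+\sum_{k<jn_0}S^{-k}P_\lambda\big(F_3(P_{32\lambda}w^k)+F_5(w^k)\big),\qquad f''_j=\sum_{k<jn_0}S^{-k}P_\lambda E^k .
\]
Fix an interval $J$ of the division. Let $J_i\subset J$ be disjoint intervals made of blocks, and let $\sum_i\|g_i\|^2\le1$. Then $g^k=\sum_i1_{J_i}(k)S^kP_\lambda g_i$ has $\|g\|_{Y(J)}\lesssim1$. By Lemma \ref{lem-E} with $\phi=0$ and by duality, the terms with $k\in J$ contribute $O(\e^{\frac35+\frac1{50}})$ to $\|f''\|_{\mathcal V^2}$. Summing over $J$, we get $\|f''\|_{\mathcal V^2}\lesssim\e^{1/50}$. Since the charge is conserved, it follows that
\begin{equation}\label{sup}
\max_j\|f_j'\|\lesssim1 .
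\end{equation}

Next we bound the total variation of $f'$. We have $\sum_k\|F_3(P_{32\lambda}w^k)\|\lesssim Z_{32\lambda}^2$. By Bernstein's inequality and Lemma \ref{lem-F},
\[
\|P_\lambda F_5(w^k)\|\lesssim\theta^{1/2}\|F_5(w^k)\|_{\ell^1}\lesssim\theta^{1/2}\e^2\|B(w^k,w^k)\| .
\]
By \eqref{BX} and Lemma \ref{lem-block}, the sum of the right side over one block is $O(\e^2)$. So its sum over $[0,N)$ is $O(1)$, and $\|f'\|_{\mathcal V^1}\lesssim Z_{32\lambda}^2$. Together with \eqref{sup}, this gives $\|f'\|_{\mathcal V^3}^3\lesssim Z_{32\lambda}^2$. By \eqref{str4} and Lemma \ref{lem-V},
\[
\e^{1/2}\|P_\lambda\wt w\|_{\ell^2\ell^\infty}\lesssim\e^{1/2}(N\theta)^{1/4}\|f\|_{\mathcal V^3}\lesssim Z_{32\lambda}^{2/3}.
\]
By Lemma \ref{lem-block}, $\|P_\lambda(w^k-\wt w^k)\|_\infty\lesssim\theta^{1/2}\e$, which contributes $O(\e^{1/2})$ to $Z_\lambda$. This proves \eqref{sub}.

Let $l$ be the largest integer with $32^l\lambda_*\le\frac1{100}$, so that $l\sim\log(1/\e)$. Applying \eqref{sub} $l$ times, we obtain
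\[
Z_{32\lambda_*}\le C_3^3\,\big(C\e^{-1/2}\big)^{(2/3)^l}\lesssim1 .\qquad\Box
\]

\subsection{Comparison with a regular solution}

\begin{proposition}\label{prop-ws}
Let $w$ be exact. Let $\phi$ be admissible with forcing term $\rho$. Suppose that $\phi$ has spectrum in $|\xi|_\pi\le2\lambda_*\theta$ and that $\e\sum_{k<N}\|\phi^k\|_\infty^2\le K$. Then
\[
\max_{k<N}\|w^k-\phi^k\|\lesssim\|w^0-\phi^0\|+\sum_{k<N}\|\rho^k\|+\e .
\]
\end{proposition}
{\it Proof.} Put $\eta=\sum_k\|\rho^k\|$ and $\Theta=\eta+\max_{k<N}\|w^k-\phi^k\|$. Let
\[
\wl=P_{32\lambda_*}w,\qquad \wh=w-\wl=(1-P_{32\lambda_*})(w-\phi).
\]
For $f\in\ell^2$ define $\Gamma(f,\phi)=\|f+F(f)-\phi-F(\phi)\|^2-\|f-\phi\|^2$. Since $S$ is unitary,
\begin{equation}\label{rel}
\|w^{k+1}-\phi^{k+1}\|^2\le\|w^k-\phi^k\|^2+\Gamma(w^k,\phi^k)+C\Theta\|\rho^k\| .
\end{equation}
By Lemma \ref{lem-F} and $\|\wl^k-\phi^k\|\le\|w^k-\phi^k\|$,
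\begin{equation}\label{low}
|\Gamma(\wl^k,\phi^k)|\lesssim\e\big(\|\wl^k\|_\infty^2+\|\phi^k\|_\infty^2\big)\|w^k-\phi^k\|^2 .
\end{equation}
By Proposition \ref{prop-Z}, the coefficients on the right have a bounded sum over $k$.

The conservation law \eqref{F} gives $\Gamma(f,\phi)=-2\Re\{\langle F(f),\phi+F(\phi)\rangle+\langle f,F(\phi)\rangle\}$. Also $\langle\wh,F_3(\phi)\rangle=0$, since the spectra are disjoint. With $E=F_3(w)-F_3(\wl)$, we find
\begin{align*}
\Gamma(w,\phi)-\Gamma(\wl,\phi)=-2\Re\big\{&\langle E,\phi\rangle+\langle\wh,F_5(\phi)\rangle\\
&+\langle F_5(w)-F_5(\wl),\phi\rangle+\langle F(w)-F(\wl),F(\phi)\rangle\big\}.
\end{align*}
We sum the moduli of these four terms over $k<N$.

By Proposition \ref{prop-stab}, $\|w-\phi\|_{Y(J)}\lesssim\Theta$ and $\|\phi\|_{Y(J)}\lesssim1$ on each $J$. So Lemma \ref{lem-E} with $g=\phi$ bounds the first sum by $C\e^{1/50}\Theta^2$. The second sum is at most $C\Theta\e^2\sum_k\|\phi^k\|_\infty^2\lesssim\e\Theta$.

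Let $b=B(\wh,w)+B(\wh,\wl)$. By Lemma \ref{lem-F} and $|F(\phi)|\lesssim\e|\phi|$, the last two sums are at most
\[
C\e^2\|b\|_{\ell^2([0,N))}\big\|(|w|+|\wl|)|\phi|\big\|_{\ell^2([0,N))}\lesssim\e^{3/2}\|b\|_{\ell^2([0,N))}.
\]
We have $b\lesssim B(\wh,\wh)+|\wh||\wl|$. Use \eqref{BX} on each of the $O(\e^{-2})$ blocks for the first term, and Proposition \ref{prop-Z} for the second. This gives $\|b\|_{\ell^2([0,N))}\lesssim\e^{-1}\Theta^2+\e^{-1/2}\Theta$. Therefore
\[
\sum_{k<N}|\Gamma(w^k,\phi^k)-\Gamma(\wl^k,\phi^k)|\lesssim\e^{1/50}\Theta^2+\e\Theta .
\]
Now \eqref{rel}, \eqref{low} and Gronwall's inequality yield
\[
\Theta^2\lesssim\|w^0-\phi^0\|^2+(\eta+\e)\Theta+\e^{1/50}\Theta^2 .
\]
For small $\e$ this proves the proposition. $\Box$

\section{The approximate solution and proof of the main results}

Write \eqref{nls} as $\Phi_t=id\sigma_1D^2\Phi+\mathcal N(\Phi)$. We first recall the $L^2$ theory of Tsutsumi \cite{tsu}, in the form that applies to this system.

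\begin{lemma}\label{lem-nls}
For $0\le\mu\le\mu_0$ and $\|\psi_0\|_{L^2}\le M$, problem \eqref{nls} has a unique solution in $C([0,\infty);L^2)\cap L^4_{\rm loc}L^\infty$, and its $L^2$ norm is conserved. On $[0,T+1]$, uniformly in $\mu$, we have $\|\Phi_\mu\|_{L^4L^\infty}\lesssim1$ and $\|\Phi_\mu\|_{L^\infty H^2}\lesssim\|\psi_0\|_{H^2}$. As an element of $C([0,T+1];L^2)$, the solution is uniformly Lipschitz in $\psi_0$ and continuous in $\mu$.
\end{lemma}
{\it Proof.} We have $d\sim1$, and $\|\mathcal N(\Phi)\|_{L^1L^2}\lesssim|I|^{1/2}\|\Phi\|_{L^4L^\infty}^2\|\Phi\|_{L^\infty L^2}$ on a time interval $I$. So the Strichartz estimates give a contraction on an interval whose length depends only on $M$ and the fixed parameters. Since $\gamma_0$ is real and $\gamma_-=\overline{\gamma_+}$, the $L^2$ norm is conserved and the argument can be iterated. The $H^2$ bound follows from $\|\mathcal N(\Phi)\|_{H^2}\lesssim\|\Phi\|_{L^\infty}^2\|\Phi\|_{H^2}$ and Gronwall's inequality. After rescaling time by $d$, the parameter $\mu$ enters only through the coefficients of $\mathcal N$, and this gives the continuity in $\mu$. $\Box$

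For a continuous function $f$ on $\R$, let $\mathcal If=(\sqrt hf(nh))_n$. On functions whose Fourier transform is supported in $(-\pi/h,\pi/h)$, the map $\mathcal I$ is an isometry into $\ell^2$, and $S\mathcal I=\mathcal IS(hD)$. We abbreviate $\delta=\delta_c(\psi_0)$, so that $\e\le\delta\lesssim1$.

\begin{lemma}\label{lem-app}
There are functions $\Psi^k$ on $\R$ and a solution $\phi$ of \eqref{inh}, with spectrum in $|\xi|\le6h\sqrt c$, such that for $0\le k\le N$
\[
\|\Psi^k-\Phi_\mu(k\tau)\|_{L^2}+\e\|\Psi^k\|_{H^1}+\|\phi^k-\mathcal Ie^{ik\theta\sigma_1}\Psi^k\|\lesssim\delta ,
\]
and
\[
\sum_{k<N}\|\rho^k\|\lesssim\delta,\qquad\e\sum_{k<N}\|\phi^k\|_\infty^2\lesssim1 .
\]
The constants do not depend on $K$.
\end{lemma}
{\it Proof.} In this proof, $O(\cdot)$ applied to functions on $\R$ refers to the $L^2$ norm.

{\it Step 1. Regularization.} Let $\chi_c=\chi(D/\sqrt c)$. Let $\Phi$ solve \eqref{nls} with data $\chi_c\psi_0$, and put $\Psi=\chi_c\Phi$ and $\Psi^k=\Psi(k\tau)$. We have $\|\psi_0-\chi_c\psi_0\|_{L^2}\le\delta$ and $\|\chi_c\psi_0\|_{H^2}\lesssim\delta/\e$. Lemma \ref{lem-nls}, the equation, and the bound $\|\Phi\|_{L^\infty}^2\lesssim\|\Phi\|_{H^2}$ give, on $[0,T+1]$,
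\begin{equation}\label{Psi}
\|\Psi-\Phi_\mu\|_{L^2}+\|\Psi-\Phi\|_{L^2}+\e\|\Phi\|_{H^2}+\e\|\Psi_t\|_{L^2}+\e^2\|\Psi\|_{H^4}\lesssim\delta .
\end{equation}
Put
\[
\tau_k=\int_{k\tau}^{(k+1)\tau}\big(1+\|\Phi(t)\|_{L^\infty}^2\big)dt,\qquad\text{so that}\quad\sum_{k<N}\tau_k\lesssim1 .
\]
We have $\|\Psi\|_{L^\infty}\lesssim\|\Phi\|_{L^\infty}$, and by Bernstein's inequality $\tau\|\Psi_t\|_{L^\infty}\lesssim\tau\e^{-5/4}\lesssim1$. Hence
\begin{equation}\label{tk}
\tau\big(1+\|\Psi(t)\|_{L^\infty}^2\big)\lesssim\tau_k\qquad\text{for }k\tau\le t\le(k+1)\tau .
\end{equation}
The function $\Psi$ solves $\Psi_t=id\sigma_1D^2\Psi+\chi_c\mathcal N(\Phi)$, and by \eqref{Psi} we have $\chi_c\mathcal N(\Phi)=\mathcal N(\Psi)+O(\delta\|\Phi\|_{L^\infty}^2)$. Moreover $\tau D^2$ is of size $O(\e)$ on the support of $\chi_c$. So Duhamel's formula, \eqref{Psi} and \eqref{tk} give
\begin{equation}\label{euler}
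e^{-i\tau d\sigma_1D^2}\Psi^{k+1}-\Psi^k=\tau\mathcal N(\Psi^k)+O(\delta\tau_k).
\end{equation}

{\it Step 2. The linear part.} Let $\Pi(\xi)=\sum_\pm\Pi_\pm(\xi)\Pi_\pm(0)$. Since $\Pi_\pm(0)=\frac12(1\pm\sigma_1)$, we have $S(\xi)\Pi(\xi)=\Pi(\xi)e^{i\omega(\xi)\sigma_1}$. Note that $\frac12h^2\omega''(0)=\frac12h^2\cot\theta=\tau d$. By \eqref{omega} and \eqref{proj}, for $|\zeta|\lesssim\sqrt c$,
\begin{equation}\label{taylor}
|\Pi(h\zeta)-1|\lesssim\e|\zeta|,\qquad \theta+\tau d\zeta^2-\omega(h\zeta)\sim\theta^{-3}h^4\zeta^4\sim\tau\e^2\zeta^4 .
\end{equation}
Put $f^k=\Pi(hD)e^{ik\theta\sigma_1}\Psi^k$. Using \eqref{Psi}--\eqref{taylor} and $\|\mathcal N(\Psi)\|_{H^1}\lesssim\|\Psi\|_{L^\infty}^2\|\Psi\|_{H^1}$, we get
\begin{equation}\label{fk}
S(hD)^{-1}f^{k+1}-f^k=\tau e^{ik\theta\sigma_1}\mathcal N(\Psi^k)+O(\delta\tau_k).
\end{equation}

{\it Step 3. The cubic part.} We have $F_3(\mathcal If)=\tau\mathcal I\mathcal C(f)$, where $\mathcal C(f)=iR^*A(f)Rf$. For $f=a_+e_++a_-e_-$,
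\[
A(f)=\frac\alpha2\Big(|a_+|^2+|a_-|^2-2\Re(a_+\bar a_-)\sigma_3\Big)+2\beta\big(|a_+|^2-|a_-|^2\big)\sigma_1 .
\]
Also $R^*R=\nu$, $R^*\sigma_1R=\nu\sigma_1$, $R^*\sigma_3R=\nu e^{-i\theta\sigma_1}\sigma_3$ and $\sigma_3e_\pm=e_\mp$. With the coefficients \eqref{coef}, it follows that
\begin{equation}\label{res}
\mathcal C(e^{ik\theta\sigma_1}f)=e^{ik\theta\sigma_1}\mathcal N(f)+e^{-3ik\theta\sigma_1}\mathcal M(f),\qquad
\mathcal M(f)=-\frac{i\alpha\nu}2\sum_\pm e^{\mp i\theta}\,\bar a_\pm a_\mp^2\,e_\pm .
\end{equation}
We account for the last term by the corrector
\[
g^k=\tau\big(e^{-4i\theta\sigma_1}-1\big)^{-1}e^{-3ik\theta\sigma_1}\mathcal M(\Psi^k).
\]
Since $\mu\le\mu_0<2$, we have $|e^{4i\theta}-1|\gtrsim\theta$. So the matrix in front of $\mathcal M$ has norm $O(\e^2)$. Using also $|S(h\zeta)-e^{i\theta\sigma_1}|\le h|\zeta|$, we get
\begin{equation}\label{gk}
S(hD)^{-1}g^{k+1}-g^k=\tau e^{-3ik\theta\sigma_1}\mathcal M(\Psi^k)+O(\delta\tau_k).
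\end{equation}
Indeed, the error is at most $C\e^2\big(h\|\mathcal M(\Psi^{k+1})\|_{H^1}+\|\mathcal M(\Psi^{k+1})-\mathcal M(\Psi^k)\|_{L^2}\big)$, and this is $O(\delta\tau_k)$ by \eqref{Psi} and \eqref{tk}.

{\it Step 4. The residual.} Let $\phi^k=\mathcal I(f^k+g^k)$ and $r^k=f^k+g^k-e^{ik\theta\sigma_1}\Psi^k$. The frequencies of $f^k$, $g^k$ and $r^k$ are at most $6\sqrt c$. By \eqref{Psi}, \eqref{taylor} and Bernstein's inequality,
\[
\|r^k\|_{L^2}\lesssim\e\|\Psi^k\|_{H^1}+\e^{3/2}\lesssim\min(\delta,\e^{1/2}),\qquad\|r^k\|_{L^\infty}\lesssim\e^{1/4}.
\]
Hence $\e\|\phi^k\|_\infty^2\lesssim\tau_k$, and $\|\phi^k\|_\infty^2\lesssim h\e^{-1/2}$ is small. It follows that
\[
\tau\mathcal C(f^k+g^k)=\tau\mathcal C(e^{ik\theta\sigma_1}\Psi^k)+O(\delta\tau_k),\qquad\|F_5(\phi^k)\|\lesssim\e\tau_k .
\]
All the functions to be sampled have frequencies at most $18\sqrt c<\pi/h$. Adding \eqref{fk} and \eqref{gk} and using \eqref{res}, we see that $\rho^k=S^{-1}\phi^{k+1}-\phi^k-F(\phi^k)$ satisfies $\|\rho^k\|\lesssim\delta\tau_k$. Summation over $k$ finishes the proof. $\Box$

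\medskip
{\bf Proof of Theorem \ref{thm1}.} Take $\phi$ from Lemma \ref{lem-app}. Choose $K$ so that $\phi$ is admissible and $\e\sum_k\|\phi^k\|_\infty^2\le K$. Since $6h\sqrt c\lesssim\theta\e^{1/2}$, the spectral condition of Proposition \ref{prop-ws} holds for small $\e$. Therefore
\[
\max_{k<N}\|w^k-\mathcal Ie^{ik\theta\sigma_1}\Psi^k\|\lesssim\|w^0-\mathcal I\Psi^0\|+\delta .
\]
The step function with the values $\Psi^k(nh)$ differs from $\Psi^k$ in $L^2$ by at most $h\|\Psi^k\|_{H^1}\lesssim\delta$. It thus differs from $\Phi_\mu(k\tau)$ by $O(\delta)$. Using this on both sides, we obtain \eqref{main}. $\Box$

\medskip
To see that the rate is optimal, let $\alpha=\beta=0$ and $\psi_0=ae_+$, where $a$ has frequencies in $[\sqrt c,2\sqrt c]$. Let $\psi_0^{(h)}$ be given by the cell averages of $\psi_0$. Then
\[
e^{-ik\theta\sigma_1}\psi^{(h,c)}(k\tau)=e^{ik(\omega(hD)-\theta)}ae_++O\big(c^{-1/2}\|a\|_{L^2}\big).
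\]
By \eqref{taylor}, the phase differs from that of $\Phi_\mu$ by an amount comparable to $k\tau$. At a small fixed time the error is therefore comparable to $\|a\|_{L^2}\sim c^{-s/2}\|\psi_0\|_{H^s}$.

\medskip
{\bf Proof of Theorem \ref{thm2}.} Fix a sufficiently large $c$. By density and continuous dependence, we may assume that $\psi_0,\varphi_0\in C_c^\infty$. Then $\psi^c$ is smooth, with compact support on $\R\times[0,T+1]$. By Taylor's formula along the characteristics, its samples $\mathcal I\psi^c(k\tau)$ solve \eqref{inh} with $\|\rho^k\|\le C'h^2$, where $C'$ may depend on $c$ and $\psi_0$ but not on $h$. Thus $\sum_{k<N}\|\rho^k\|\to0$ as $h\to0$. The same holds for $\varphi^c$.

Apply Corollary \ref{cor-stab} to the two sampled solutions and let $h\to0$. This gives \eqref{lip}. The same corollary shows that the solution of \eqref{qlb} with the data $\psi_0(nh)$ converges to $\psi^c$. Moreover, $k(\theta-mc^2\tau)=k(\theta-\mu)\to0$ uniformly for $k\tau\le T$, and $\Phi_\mu\to\Phi_0$ by Lemma \ref{lem-nls}. Letting $h\to0$ in \eqref{main}, with $M+1$ in place of $M$, we obtain \eqref{nr}. $\Box$

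\medskip
{\bf Proof of Corollary \ref{cor}.} Part (a) follows from Theorem \ref{thm1} and the continuity of $\Phi_\mu$ in $\mu$.

For the limit in (b) we may pass to a subsequence along which $c\to c_*\in[1,\infty]$. If $c_*=\infty$, we combine \eqref{main} and \eqref{nr}, using $mc^2\tau=\mu$ and $\Phi_\mu\to\Phi_0$. If $c_*<\infty$, the substitution \eqref{scale} leads to the scheme with speed of light one, mesh size $ch\to0$ and data which converge in $L^2$. The phase factor tends to the identity. So the claim follows from the theorem of \cite{LZZ} quoted in Section 1 and the continuous dependence for \eqref{dirac}.

Finally, for real $s$,
\[
\|(e^{is\sigma_1}-1)\psi^c(t)\|_{L^2}=2\,|\sin(s/2)|\,\|\psi_0\|_{L^2}.
\]
As $k$ runs from $0$ to $T/\tau$, the angle $k(\mu-\theta)$ increases in steps of size $O(\mu^3)\to0$ up to a value comparable to $\mu^3/\tau\sim c^4h^2$. Hence, for $\psi_0\ne0$, the phase factor can be omitted exactly when $c^2h\to0$. $\Box$

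\end{document}
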